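\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ord}{\overline}
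\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Steenrod Operations on Khovanov Homology from the Symmetric Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Khovanov spectrum of a link is built from a cube of finite sets and correspondences. We give closed cochain formulas, in terms of this cube, for all its Steenrod squares and all its reduced powers at odd primes. This answers a question of Lawson, Lipshitz and Sarkar. We also prove that the higher squares of Cantero Mor\'an are the Steenrod squares of the spectrum.
\end{abstract}
\maketitle

%========================================================================
\section{Introduction}

Two conventions are in force throughout: {\bf the degree of a simplex is the size of its vertex set, and all chains and cochains have coefficients in $\F_p$ for a fixed prime $p$.} The first is borrowed from Adamaszek and Jones \cite{AJ}. It suits Khovanov homology, where the `vertices' of a generator are the crossings which receive the $1$-resolution.

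Let $L$ be a link. Lipshitz and Sarkar \cite{LSa} constructed a spectrum whose cohomology is the Khovanov homology of $L$, and so there are operations
$$
\Sq^k:\Kh^{i,j}(L;\F_2)\to\Kh^{i+k,j}(L;\F_2),\qquad P^k:\Kh^{i,j}(L;\F_p)\to\Kh^{i+2k(p-1),j}(L;\F_p).
$$
Lawson, Lipshitz and Sarkar \cite{LLS20} showed that this spectrum is determined by a functor from a cube to the Burnside category of finite sets and correspondences. In \cite[Question 8.1]{LLS17} they ask for a description of the action of the Steenrod algebra purely in terms of this functor. We give one, for every $k$ and every $p$.

Such a functor can be viewed as an augmented semi-simplicial set in which a simplex may have any finite number of $i$-th faces, possibly none. We call this a \emph{Burnside complex}. For an ordinary simplicial set $X$, the construction of \cite{AJ} obtains cochain operations from the composite
$$
\Delta_p\times X\to\Delta_p\times X\times\cdots\times X\to X\ast\cdots\ast X
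$$
of the diagonal and the canonical map to the join. Here $\Delta_p$ is the simplex with $p$ vertices, and the join is made symmetric by allowing vertices to be reordered. The two halves of this composite react differently when faces become multivalued.
\begin{itemize}
\item The canonical map takes a face in each factor separately. It is therefore multilinear, and at chain level it makes sense for Burnside complexes.
\item The diagonal no longer commutes with faces. If $x$ has $n$ faces of some type then $(x,\ldots,x)$ has $n^p$ of them, and only $n$ are diagonal.
\end{itemize}

The group $G=\mathbb{Z}/p$ permutes the $n^p-n$ unwanted faces freely, so they can be labelled equivariantly by elements of $G$. The labels are not compatible with composition of faces, and a second join measures the failure. If vertices are deleted one at a time then a non-diagonal tuple of faces is diagonal up to some moment and non-diagonal afterwards. This splits the simplex of moments as a join of two simplices. The middle slice of that join is their product, and each of its vertices carries a label. Triangulating the product gives an invariant chain map
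$$
\Phi:C_*(X)\to T(G)\otimes C_*(X^p),
$$
where $T(G)$ is an algebra of words in the alphabet $G$. The same words parametrize the chain version $\psi$ of the canonical map. For a cocycle $u$ our formula for $\Sq^ku$ or $P^ku$ is, up to an explicit sign,
$$
u^{\otimes p}\circ\psi\circ(\rho\otimes\id)\circ\Phi,
$$
where $\rho$ adds or removes a prefix, see Theorem \ref{thm:main}. For $p=2$ it is written out as a count of lattice paths in Corollary \ref{cor:two}.

To identify these cochains we show that every cohomology operation on Burnside complexes which commutes with restriction to subcomplexes comes from the Steenrod algebra (Theorem \ref{thm:class}). It is then enough to check the behaviour under suspension and to compute one cup power. The results extend to the odd Khovanov spectra of Sarkar, Scaduto and Stoffregen \cite{SSS}, see \ref{subsect:odd}.

Several cases and candidates were known before. The Bockstein is determined by the integral Khovanov complex, and Lipshitz and Sarkar \cite{LSb} found a formula for $\Sq^2$. For the odd spectra $\Sq^2$ is treated by Sch\"utz \cite{Sch} and Rajapakse \cite{Raj25}. The closest work is that of Cantero Mor\'an \cite{Can}. He introduced the semi-simplicial point of view and the device of ordering the sets of faces, and used them to define cup-$i$ products and link invariants $\sq^k$ for all $k$. He proved that $\sq^1=\Sq^1$. Rajapakse \cite{Raj26} recently proved that $\sq^2=\Sq^2$ and records the equality for all $k$ as a conjecture. We prove it in Corollary \ref{cor:cantero}. The idea of making such a comparison by turning spectra into Burnside complexes is announced in \cite{Can}, for a companion paper which to our knowledge has not appeared. At odd primes, cochain formulas were given for spaces by Kaufmann and Medina-Mardones \cite{KM} and for augmented simplicial objects by Cantero Mor\'an and Medina-Mardones \cite{CM}, who leave Khovanov homology for future work. We know of no earlier formula for $P^k$ on Khovanov homology with $k\geq1$. Finally, the principle that a $p$-fold diagonal is additive modulo free orbits is the one behind the Tate diagonal \cite{NS}.

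The plan is the following. In \S\ref{section:2} we fix the language of Burnside complexes and words. The maps $\psi$ and $\Phi$ are built in \S\ref{section:3}. In \S\ref{section:4} we combine them and identify the resulting operations. The longer verifications are collected in \S\ref{section:5}.

%========================================================================
\section{Background}
\label{section:2}

\subsection{Burnside complexes.}
We write $\ord m=\{1,\ldots,m\}$ for $m\geq0$.

\begin{definition}
A \emph{Burnside complex} $X$ consists of
\begin{itemize}
\item a set $X(m)$ of \emph{simplices} for each $m\geq0$;
\item for $x\in X(m)$ and $I\subseteq\ord m$, a finite set $X(x,I)$ of \emph{faces} of type $I$, each face $s$ having a \emph{value} $\partial s\in X(|I|)$, whose vertices we identify with $I$ in the order-preserving way;
\item for $J\subseteq I\subseteq\ord m$, a \emph{composition} bijection
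$$\coprod_{s\in X(x,I)}X(\partial s,J)\to X(x,J),\qquad (s,t)\mapsto st,\qquad \partial(st)=\partial t.$$
\end{itemize}
Composition is associative, and $X(x,\ord m)$ consists of a single face, which has value $x$ and is a unit.
\end{definition}

Thus a face factors uniquely along any chain of intermediate subsets. We call $X$ \emph{finite} if it has finitely many simplices and \emph{reduced} if $X(0)=\emptyset$. An \emph{ordering} of $X$ is a total order on each set $X(x,I)$, with no compatibility required. A \emph{subcomplex} is a set of simplices, taken with all their faces, which contains the values of these faces. An \emph{embedding} is an isomorphism onto a subcomplex. Every complex is the directed union of its finite subcomplexes.

Let $C_m(X)$ be the vector space with basis $X(m)$ and put
$$
x|_I=\sum_{s\in X(x,I)}\partial s,\qquad dx=\sum_{i=1}^m(-1)^{i-1}x|_{\ord m\setminus i}.
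$$
Unique factorization gives $(x|_I)|_J=x|_J$, hence $d^2=0$. The cohomology is denoted $H^*(X)$. We need four examples.
\begin{itemize}
\item A simplicial complex $Y$ with ordered vertices is a reduced Burnside complex with one face of each non-empty type. A class in $H^q(Y)$ has dimension $q-1$ in the usual sense.
\item A \emph{Burnside cube} $F$ assigns a finite set $F(K)$ to each $K\subseteq\ord n$ and a finite correspondence from $F(K)$ to $F(K')$ to each $K\supseteq K'$, with associative and unital composition bijections \cite{LLS17,LLS20}. It gives a finite complex with $X(m)=\coprod_{|K|=m}F(K)$. The faces of $x$ are the elements of the correspondences with source $x$, and their values are their targets.
\item The \emph{power} $X^p$ has as simplices the tuples $\bx=(x_g)_{g\in G}\in X(m)^p$, where $G=\mathbb{Z}/p=\{0,\ldots,p-1\}$, and $X^p(\bx,I)=\prod_gX(x_g,I)$. An element $g'\in G$ acts by moving the entry in position $g$ to position $g+g'$.
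\item The \emph{suspension} $\sigma X$ has a simplex $\sigma x$ with $m+1$ vertices for each $x\in X(m)$. For $I\subseteq\ord{m+1}$ put $I'=\{i-1: i\in I,\ i>1\}$. If $1\in I$ then the faces of $\sigma x$ of type $I$ are the elements $s\in X(x,I')$, with values $\sigma\partial s$. If $1\notin I$ there are none. The complex $\sigma X$ is reduced and inherits an ordering from $X$. We have $d\sigma x=-\sigma dx$, and for a cochain $u$ we put $(\sigma u)(\sigma x)=u(x)$.
\end{itemize}

\subsection{Realization.}
\label{subsect:real}
Limits and colimits of spaces and spectra are meant in the homotopy sense. Let $\cM$ be the $\infty$-category of $E_\infty$-spaces, regarded as the full subcategory of special $\Gamma$-spaces among all $\Gamma$-spaces \cite{Seg}. The functor $\Omega^\infty$ from connective spectra to $\cM$ is fully faithful, and its left adjoint is group completion.

The free object $\M[S]$ of $\cM$ on a set $S$ is the groupoid of finite sets over $S$. Its group completion $\Sph[S]$ is a wedge of sphere spectra indexed by $S$. The space of maps $\M[S]\to\M[S']$ is $\M[S']^S$, that is the groupoid of correspondences from $S$ to $S'$ which are finite over each point of $S$. So the objects $\M[S]$ span a copy of the Burnside category $\cB$ in $\cM$. If $\cI$ denotes the category of the sets $\ord m$ and order-preserving injections, then a Burnside complex is the same as a functor $\cI^\op\to\cB$. This is the definition used in \cite{Can}. Put
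$$
\|X\|=\colim_{\ord m\in\cI^\op,\ m\geq1}\Sph[X(m)],\qquad |X|=\mathrm{cofibre}\big(\|X\|\to\Sph[X(0)]\big).
$$
The spectrum $|X|$ has an $m$-cell for each element of $X(m)$, and its cellular chain complex is $C_*(X)$. Hence the mod $p$ Steenrod algebra $\cA$ acts on $H^*(X)$. If $X$ is reduced then $|X|=\Sigma\|X\|$, and for a simplicial complex $\|Y\|=\Sigma^\infty Y_+$.

If $X$ comes from a cube $F$ then $\Sph[X(-)]$ is the left Kan extension of $\Sph[F(-)]$ along $K\mapsto\ord{|K|}$, so $|X|$ is the total cofibre of $\Sph[F(-)]$. For the Khovanov cube of a diagram of $L$ with $n_-$ negative crossings, this total cofibre desuspended $n_-$ times is the spectrum of Lipshitz and Sarkar, by \cite{LLS20}; see also \cite[\S7]{LLS17}. In that case
$$H^q(X)=\Kh^{q-n_-,*}(L;\F_p),$$
compatibly with $\Sq^k$ and $P^k$. So it suffices to compute these operations for finite Burnside complexes.

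\begin{lemma}
\label{lem:stable}
The isomorphism $\sigma:H^q(X)\to H^{q+1}(\sigma X)$ commutes with all elements of $\cA$ if $p=2$, and with those of even degree if $p$ is odd.
\end{lemma}
\begin{proof}
Form the join $cX$ of a point with $X$. It has the simplices and faces of $X$ and of $\sigma X$, and in addition, for $1\notin I$, the simplex $\sigma x$ has the faces $s\in X(x,I')$ with values $\partial s$. There is a cofibre sequence $|X|\to|cX|\to|\sigma X|$. In $cX$ we have $d\sigma x=x-\sigma dx$, so the connecting homomorphism is $\sigma$.
\end{proof}

The same proof applies to the variant of $\sigma X$ in which the new vertex is placed last.

\subsection{Words and staircases.}
For a set $S$ let $T(S)$ be the associative algebra with generators $e_s$ of degree $1$, for $s\in S$, and relations $e_s^2=0$. It has a basis of words without two equal adjacent letters, and the empty word is $1$. Let $\Lambda(S)$ be its quotient, the exterior algebra. Both are chain complexes under the graded derivation with $de_s=1$, and both are functors of $S$. For a finite set $I$ of integers let $e_I$ be the product of the $e_i$, $i\in I$, in increasing order.

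Let $A\in T(S)$ and $B\in T(S')$ be words of lengths $\alpha,\beta\geq1$. A \emph{staircase} $\gamma$ is a path from $(1,1)$ to $(\alpha,\beta)$ in which each step raises one coordinate by $1$. Reading off the pairs of letters at its $\alpha+\beta-1$ points gives a word $\gamma(A,B)\in T(S\times S')$. Let $|\gamma|$ be the number of pairs consisting of a step in the second coordinate and a later step in the first. Define
$$
A\star B=(-1)^\beta\sum_\gamma(-1)^{|\gamma|}\gamma(A,B),
$$
and put $A\star B=0$ if either word is empty. Apart from the factor $(-1)^\beta$ this is the Eilenberg-Zilber map. Since that is a chain map,
\begin{equation}
\label{eq:leibniz}
d(A\star B)=dA\star B+(-1)^\alpha A\star dB\qquad\textrm{unless }\alpha=\beta=1.
\end{equation}
If $\alpha=\beta=1$ then the left side is $-1$ and the right side is $0$.

%========================================================================
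\section{The canonical map and the diagonal of a Burnside complex.}
\label{section:3}

\subsection{The canonical map.}
The coaction of \cite{AJ} consists of the diagonal followed by three steps: the Eilenberg-Zilber map, the canonical map to the symmetric join, which distributes the vertices among the factors, and a map which sorts the vertices at the cost of a sign. We carry out these three steps for a Burnside complex. The parameters are words in $G$, as in the sequence operad \cite{BF,MS}.

Each $x\in X(m)$ defines a chain map $\ev_x:\Lambda(\ord m)\to C_*(X)$, $e_I\mapsto x|_I$. Multiplication in the order $g=0,\ldots,p-1$ identifies $\Lambda(\ord m)^{\otimes p}$ with $\Lambda(G\times\ord m)$, the chain complex of the join of $p$ simplices. So each $\bx\in X^p(m)$ defines a chain map
$$
\ev_\bx:T(G\times\ord m)\to\Lambda(G\times\ord m)=\Lambda(\ord m)^{\otimes p}\xrightarrow{\ \bigotimes_g\ev_{x_g}\ }C_*(X)^{\otimes p}.
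$$
We put
\begin{equation}
\label{eq:psi}
\psi:T(G)\otimes C_*(X^p)\to C_*(X)^{\otimes p},\qquad \psi(A\otimes\bx)=\ev_\bx(A\star e_{\ord m}).
\end{equation}
This map has degree $-1$ and vanishes when $A$ is the empty word. The group $G$ acts on $T(G)$ by translating letters, and on $C_*(X)^{\otimes p}$ by rotating factors with the Koszul sign.

\begin{lemma}
\label{lem:psi}
The map $\psi$ is $G$-equivariant. If $X$ is reduced then $d\psi=\psi d$.
\end{lemma}
\begin{proof}
Translation in $G$ is an algebra automorphism of $\Lambda(G\times\ord m)$, and it corresponds to the signed rotation of $\Lambda(\ord m)^{\otimes p}$. This gives equivariance. Unique factorization, applied in each factor separately, gives $\ev_\bx(A\star e_I)=\psi(A\otimes\bx|_I)$. Now apply $\ev_\bx$ to (\ref{eq:leibniz}). The exceptional case does no harm, since $\ev_\bx(1)=0$ when $X(0)=\emptyset$.
\end{proof}

\subsection{The diagonal.}
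Let $X$ be ordered and let $\bs=(s_g)\in X(x,I)^p$ be a non-constant tuple. As $p$ is prime, its $p$ rotations are distinct. Let $\omega(\bs)\in G$ be the element $g$ for which $(s_g,s_{g+1},\ldots,s_{g+p-1})$ is lexicographically least. Then
\begin{equation}
\label{eq:omega}
\omega(g\cdot\bs)=\omega(\bs)+g.
\end{equation}

Now let $x\in X(m)$ and let $\bv=(v_1,\ldots,v_j)$ be a sequence of distinct elements of $\ord m$. Put $I_a=\ord m\setminus\{v_1,\ldots,v_a\}$ for $0\leq a\leq j$, and define a sign by
$$e_{v_1}\cdots e_{v_j}e_{I_j}=\sgn(\bv)\,e_{\ord m}\quad\textrm{in }\Lambda(\ord m).$$
Let $\bs\in X(x,I_j)^p$. For $0\leq a\leq b\leq j$ it factors uniquely along $\ord m\supseteq I_a\supseteq I_b\supseteq I_j$ as $\bs=\bs^{0a}\bs^{ab}\bs^{bj}$. Let $c\geq1$ be the least index for which $\bs^{0c}$ is non-constant, and let $c=j+1$ if there is none. By unique factorization $\bs^{0b}$ is non-constant exactly when $b\geq c$. So for $a<c\leq b$ the tuple $\bs^{ab}$ is a non-constant tuple of faces of a single simplex, and $\omega(\bs^{ab})$ is defined. Let $\omega_*$ replace each letter $(a,b)$ of a word by $\omega(\bs^{ab})$. Put $\Omega(\bv,\bs)=1$ if $j=0$, and otherwise
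\begin{equation}
\label{eq:Omega}
\Omega(\bv,\bs)=\omega_*\big(e_{\{0,\ldots,c-1\}}\star e_{\{c,\ldots,j\}}\big)\in T(G).
\end{equation}
This element has degree $j$. It is zero if $j\geq1$ and $\bs$ is constant.

\begin{definition}
The \emph{diagonal} of an ordered Burnside complex is the map $\Phi=\sum_{j\geq0}\Phi_j$ from $C_*(X)$ to $T(G)\otimes C_*(X^p)$ given by
$$
\Phi_j(x)=\sum_{\bv=(v_1,\ldots,v_j)}\ \sum_{\bs\in X(x,I_j)^p}\sgn(\bv)\,\Omega(\bv,\bs)\otimes\partial\bs.
$$
\end{definition}

The first term is $\Phi_0(x)=1\otimes(x,\ldots,x)$. For a simplicial complex all the other terms vanish.

\begin{proposition}
\label{prop:diagonal}
The diagonal $\Phi$ is a chain map, and $\Phi(x)$ is $G$-invariant for every $x$.
\end{proposition}

This is proved in \ref{proof:diagonal}.

%========================================================================
\section{The cochain operations}
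\label{section:4}

\subsection{Construction of the operations.}
For $r\geq0$ we define $w_r\in T(G)$ of degree $r(p-1)+1$. These are the standard cycles in the bar construction of a cyclic group. If $p=2$ then $w_r$ is the alternating word $\cdots e_0e_1e_0$ of length $r+1$ ending in $e_0$. If $p$ is odd then
$$
w_r=\Big(\frac{z^h}{h!}\Big)^re_0,\qquad\textrm{where}\quad z=\sum_{g\in G}e_ge_{g+1},\quad h=\frac{p-1}2.
$$
When $p=2$ all signs below, including those which involve $h$, are to be read as $1$. Define $\varepsilon:T(G)\to T(G)$ by
$$
\varepsilon(e_{g_1}\cdots e_{g_\ell})=\sgn(g_1,\ldots,g_p)\,e_{g_p}e_{g_{p+1}}\cdots e_{g_\ell}
$$
if $\ell\geq p$ and $(g_1,\ldots,g_p)$ is a permutation of $(0,\ldots,p-1)$, and by $0$ otherwise. For $r\in\mathbb{Z}$ put
$$
\rho_r(A)=w_rA\quad\textrm{if }r\geq0,\qquad\rho_r(A)=\varepsilon^{-r}(e_0A)\quad\textrm{if }r\leq0.
$$
For a cochain $u$ let $u^{\otimes p}$ be the functional $y_0\otimes\cdots\otimes y_{p-1}\mapsto\prod_gu(y_g)$, with no further sign.

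\begin{definition}
Let $u$ be a cochain of degree $q\geq1$ on an ordered Burnside complex, and let $r\in\mathbb{Z}$. The cochain $D_ru$, of degree $pq-r(p-1)$, is
$$
D_ru(x)=\sum_{j\geq0}\ \sum_{\bv=(v_1,\ldots,v_j)}\ \sum_{\bs\in X(x,I_j)^p}\sgn(\bv)\;u^{\otimes p}\,\psi\big(\rho_r\Omega(\bv,\bs)\otimes\partial\bs\big).
$$
In other words $D_ru=u^{\otimes p}\circ\psi\circ(\rho_r\otimes\id)\circ\Phi$.
\end{definition}

The formula mentions only faces of $x$, so it commutes with order-preserving embeddings. We need two more properties, whose proofs are in \ref{proof:cocycle} and \ref{proof:susp}.

\begin{lemma}
\label{lem:cocycle}
If $X$ is reduced, $r\geq1$ and $u$ is a cocycle, then $D_ru$ is a cocycle whose class depends only on the class of $u$.
\end{lemma}

\begin{lemma}
\label{lem:susp}
For every ordered $X$, every $r\in\mathbb{Z}$ and every cochain $u$ of degree $q\geq1$,
$$D_{r+1}(\sigma u)=(-1)^{1+qh}\,\sigma(D_ru).$$
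\end{lemma}

\subsection{Recognizing Steenrod operations.}
The topological input is that Burnside complexes are flexible enough to model every connective spectrum, relative to a given subcomplex.

\begin{proposition}
\label{prop:resolution}
Let $X$ be a reduced Burnside complex and $f:\|X\|\to E$ a map to a connective spectrum. Then $X$ embeds in a reduced Burnside complex $Z$ such that $f$ extends, up to homotopy, to an equivalence $\|Z\|\to E$.
\end{proposition}

The proof is given in \ref{proof:resolution}. By a \emph{natural operation} $\theta:H^q\to H^{q+n}$ we mean a function $H^q(X)\to H^{q+n}(X)$ for each finite reduced ordered Burnside complex $X$, commuting with order-preserving embeddings. It is not assumed to be additive.

\begin{theorem}
\label{thm:class}
For $q\geq1$, every natural operation $\theta:H^q\to H^{q+n}$ is the action of a unique element $\xi\in\cA^n$.
\end{theorem}
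\begin{proof}
With field coefficients the cohomology of a complex is the inverse limit of the cohomology of its finite subcomplexes. So $\theta$ extends uniquely to all reduced ordered complexes, and the extension commutes with order-preserving embeddings.

Let $E=\Sigma^{q-1}H\F_p$. For reduced $X$, classes in $H^q(X)$ are homotopy classes of maps $\|X\|\to E$. Call a class $\iota\in H^q(Z)$ \emph{universal} if the corresponding map is an equivalence. In that case $H^*(Z)$ is the free $\cA$-module on $\iota$. By Proposition \ref{prop:resolution} for the empty complex there is a universal class $\iota_0\in H^q(Z_0)$. Choose an ordering of $Z_0$. Then $\theta(\iota_0)=\xi\iota_0$ for exactly one $\xi\in\cA^n$, which proves uniqueness.

Now let $u\in H^q(X)$. By Proposition \ref{prop:resolution} we can embed $X\sqcup Z_0$ in a complex $Z$ with a universal class $\iota$ which restricts to $u$ and to $\iota_0$. Extend the given orderings to $Z$. We have $\theta(\iota)=\xi'\iota$ for some $\xi'\in\cA^n$. Restriction to $Z_0$ shows that $\xi'=\xi$, and restriction to $X$ shows that $\theta(u)=\xi u$.
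\end{proof}

\begin{corollary}
\label{cor:recognize}
Let $k\geq1$. Put $t=k$ if $p=2$ and $t=2k$ if $p$ is odd. Suppose that natural operations $\theta_q:H^q\to H^{q+t(p-1)}$ are given for $q>t$, that $\theta_{q+1}\sigma=\sigma\theta_q$, and that $\theta_{t+1}$ is the $p$-th cup power on finite simplicial complexes. Then every $\theta_q$ is $\Sq^k$ if $p=2$ and $P^k$ if $p$ is odd.
\end{corollary}
\begin{proof}
Let $\xi_q\in\cA^{t(p-1)}$ correspond to $\theta_q$. By Lemma \ref{lem:stable} we have $\sigma\xi_{q+1}u=\xi_{q+1}\sigma u=\sigma\xi_qu$ for all $u\in H^q(X)$. By uniqueness all the $\xi_q$ are equal to a single element $\xi$. The space $K(\F_p,t)$ has finite type, so $\xi$ sends its fundamental class to the $p$-th power of that class, as does $\Sq^k$ or $P^k$.

By the theorem of Serre and Cartan, the admissible monomials of excess at most $t$ take linearly independent values on this fundamental class \cite[Ch.~1]{Schw}. It remains to note that every admissible monomial of degree $t(p-1)$ has excess at most $t$. For $p=2$ the excess never exceeds the degree. For odd $p$, a monomial beginning with $\beta^\epsilon P^s$ has excess at most $2s+\epsilon$, and by its degree either $s<k$, or $s=k$ and $\epsilon=0$.
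\end{proof}

\subsection{The formulas.}

\begin{theorem}
\label{thm:main}
Let $X$ be a finite Burnside complex, for example the one given by the Khovanov cube of a link diagram, and choose any ordering of $X$. Let $u$ be a cocycle of degree $q\geq1$ and let $k\geq1$. Then the cochains below are cocycles, and the Steenrod operations of the spectrum $|X|$ are given by
\begin{align*}
\Sq^k[u]&=[D_ru], & r&=q-k, &&\textrm{if }p=2,\\
P^k[u]&=(-1)^{r+hr(r-1)/2}\,[D_ru], & r&=q-2k, &&\textrm{if $p$ is odd}.
\end{align*}
\end{theorem}

A cocycle $u$ of degree $0$ is covered by applying the theorem to $\sigma u$.

\begin{proof}
Let $t$ be as in Corollary \ref{cor:recognize}, so that $r=q-t$, and put $\theta_qu=(-1)^{r+hr(r-1)/2}D_ru$. When $r$ is replaced by $r+1$ the sign changes by $(-1)^{1+rh}$, and $r\equiv q\pmod 2$ for odd $p$. So Lemma \ref{lem:susp} says that $\theta_{q+1}\sigma=\sigma\theta_q$ on cochains. By Lemma \ref{lem:stable} we may therefore suspend, and assume that $X$ is reduced and $q>t$. In this range the $\theta_q$ are natural operations by Lemma \ref{lem:cocycle}.

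It remains to compute $\theta_{t+1}=-D_1$ on a simplicial complex. Here $\Phi=\Phi_0$, and we evaluate on a simplex $x$ with $m=pt+1$ vertices. A word which omits a letter contributes nothing. The other words of $w_1$ are even permutations of $(0,\ldots,p-1)$ when $p$ is odd, and in all cases their coefficients add up to $1$, see the proof of (\ref{eq:eps}) below. For each of them only one staircase contributes, the one with $t+1$ points at each letter. It gives
$$\pm\prod_{i=0}^{p-1}u\big(x|_{\{it+1,\ldots,it+t+1\}}\big),$$
which up to the sign is the value on $x$ of the $p$-th cup power of $u$. Let $p$ be odd. Then $|\gamma|$ is a multiple of $t$, hence even. Sorting the $p$ blocks of vertices is an even permutation. The remaining sign is $(-1)^m=-1$. So $-D_1u=u^p$, and Corollary \ref{cor:recognize} applies.
\end{proof}

For $p=2$ the algebra of words can be eliminated. Here $\omega(s_0,s_1)$ is the index of the smaller of the two faces. For $j\geq1$ and $s_0\neq s_1$, let $N(\bv,\bs)$ be the number of increasing lattice paths from $(0,c)$ to $(c-1,j)$ along whose points $(a,b)$ the labels $\omega(\bs^{ab})$ read $1,0,1,0,\ldots$. Put $N(\bv,\bs)=1$ if $j=0$, and $N(\bv,\bs)=0$ if $j\geq1$ and $s_0=s_1$.

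\begin{corollary}
\label{cor:two}
If $u$ is a mod $2$ cocycle of degree $q\geq0$ and $k\geq1$, then $\Sq^k[u]$ is represented by the cocycle whose value on $x\in X(q+k)$ is
$$
\sum_{j=0}^k\ \sum_{\bv=(v_1,\ldots,v_j)}\ \sum_{\bs\in X(x,I_j)^2}N(\bv,\bs)\sum_U u\big(\partial s_0|_{\ord m\setminus U_1}\big)\,u\big(\partial s_1|_{\ord m\setminus U_0}\big).
$$
Here $m=q+k-j$, the vertices of $\partial s_0$ and $\partial s_1$ are numbered by $\ord m$, the set $U=\{i_1<\cdots<i_{2(k-j)}\}$ runs over subsets of $\ord m$, and $U_g=\{i_n: i_n+n+q+k\equiv g\pmod 2\}$.
\end{corollary}
\begin{proof}
The displayed expression commutes with $\sigma$, since $q$ and all the $i_n$ increase by $1$. So assume $r=q-k\geq1$. Then $w_r\Omega(\bv,\bs)$ is $N(\bv,\bs)$ times the alternating word of length $r+1+j$ whose $(r+1)$-st letter is $0$. A staircase for this word and $e_{\ord m}$ survives in $\Lambda(G\times\ord m)$ exactly when it has at most two points at each vertex. It is then determined by the set $U$ of vertices at which it has one point, and $|U|=m-(r+j)=2(k-j)$. The point at $i_n$ carries the letter in position $1+i_n-n$, which is $i_n+n+r$ modulo $2$. So the vertices in $U_g$ go to the factor $g$ only, and those outside $U$ go to both factors.
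\end{proof}

\begin{corollary}
\label{cor:cantero}
The operations $\sq^k$ of \cite{Can} agree with $\Sq^k$ on every finite Burnside complex, and hence on Khovanov homology, for all $k\geq1$.
\end{corollary}
\begin{proof}
By \cite[Theorems A and B, and \S5]{Can}, the $\sq^k$ are natural for maps of Burnside complexes, commute with suspension, and are given on semi-simplicial sets by Steenrod's cup-$i$ products. In particular $\sq^k$ squares $k$-dimensional classes of simplicial complexes. Corollary \ref{cor:recognize} gives the claim for reduced complexes and $q>k$, and Lemma \ref{lem:stable} gives the rest.
\end{proof}

Some comments on these formulas are in order.
\begin{itemize}
\item The value of an operation of degree $n$ on $x$ involves only the faces of $x$ of codimension at most $n$ and their factorizations. Since the Bockstein is determined by the integral chain complex, Theorem \ref{thm:main} describes the action of all of $\cA$.
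\item Take $k=1$ in Corollary \ref{cor:two}. Let $n_0$ and $n_1$ count the codimension one faces $s$ of $x$ with $u(\partial s)=1$ which omit an even and an odd vertex, respectively. The formula gives $\binom{n_0}2+\binom{n_1}2\equiv(n_1-n_0)/2\pmod 2$, which is the Bockstein.
\item The sum over $U$ is Steenrod's cup-$i$ product in the form given by Medina-Mardones \cite{Med}. Corollary \ref{cor:two} is close in shape to the formula of \cite{Can}, with lattice paths in place of the chains counted there. We have not compared the two at the level of cochains.
\end{itemize}

\subsection{The odd Khovanov spectra.}
\label{subsect:odd}
In \cite{SSS} each face $s$ of the Khovanov cube is given a sign $\chi(s)=\pm1$, multiplicative under composition. Any Burnside cube with such signs has spectra $\cX_l$, $l\geq0$, obtained as follows. One realizes the unsigned cube as a homotopy colimit of wedges of spheres and box maps, with one box for each face. One then smashes every sphere with $S^l=\mathbb{R}^l\cup\{\infty\}$, lets the box of $s$ act on this factor by the scalar $\chi(s)$, and desuspends. For a link, $\cX_0$ is the Khovanov spectrum and $\cX_1$ refines odd Khovanov homology.

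Let $X$ be the complex of the unsigned cube. Let $\widetilde X$ have simplices $(x,\eta)$ with $\eta=\pm1$, where a face $s$ of $x$ gives a face of $(x,\eta)$ with value $(\partial s,\chi(s)\eta)$. Modulo $2$ all the $\cX_l$ have the same cellular cochains. For such a cochain let $\tau u(x)$ be the sum of $u(\partial s)$ over the codimension one faces of $x$ with $\chi(s)=-1$. The next statement reduces the operations of $\cX_l$ to Theorem \ref{thm:main}.

\begin{proposition}
For $p=2$ the total square of $\cX_l$ is $(1+\tau)^l\circ\Sq$, where $\Sq$ is the total square of $X$. For odd $p$ the assignment $u\mapsto\tilde u$, $\tilde u(x,\eta)=\eta^lu(x)$, embeds the cohomology of $\cX_l$ in $H^*(\widetilde X)$ and commutes with the $P^k$.
\end{proposition}
\begin{proof}
Using the same boxes on both sheets realizes a suspension of $|\widetilde X|$ by a pointed CW complex $Y$ with a cellular involution which is free off the base point. By construction $\cX_l$ is a desuspension of $(Y\wedge S^l)/\{\pm1\}$. For odd $p$ the quotient map is injective in cohomology, by the transfer, and on cellular cochains it is $u\mapsto\tilde u$.

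Let $p=2$. The quotient is equivalent to the Thom space of $l$ copies of the sign line bundle over the Borel construction of $Y$, relative to that of the base point. The Thom isomorphism respects the skeleta of $Y$, so it is induced by the identity on cellular cochains. If $w$ is the first Stiefel-Whitney class of the line bundle, the total square multiplies the Thom class by $(1+w)^l$. Multiplication by $w$ is the connecting map in the transfer sequence of the double cover. Lifting a cocycle to the sheet $\eta=1$ and evaluating its coboundary on the other sheet shows that this map is $\tau$. The Cartan formula finishes the proof.
\end{proof}

In degree $2$ this recovers the result of \cite{Raj25} that $\Sq^2$ on $\cX_l$ depends only on $l$ modulo $4$, and that the four resulting operations add up to zero.

%========================================================================
\section{Proofs.}
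\label{section:5}

\subsection{Proof of Proposition \ref{prop:diagonal}.}
\label{proof:diagonal}
Rotating $\bs$ does not change $c$, and by (\ref{eq:omega}) it translates all labels. So $G$ permutes the terms of $\Phi(x)$, which proves invariance.

Fix $j\geq1$, $\bv$ and $\bs$. For a non-empty $S\subseteq\{0,\ldots,j\}$ put
$$\Omega_S=\omega_*\big(e_{S\cap\{0,\ldots,c-1\}}\star e_{S\cap\{c,\ldots,j\}}\big),$$
except that $\Omega_{\{a\}}=1$ for $a<c$. We claim that
\begin{equation}
\label{eq:dOmega}
d\,\Omega(\bv,\bs)=\sum_{a=0}^j(-1)^a\,\Omega_{\{0,\ldots,j\}\setminus a}.
\end{equation}
For $j\geq2$ this is (\ref{eq:leibniz}). For $j=1$ it reads $-1=0-1$ if $c=1$, and $0=1-1$ if $c=2$. Now tensor (\ref{eq:dOmega}) with $\sgn(\bv)\,\partial\bs$ and sum over $\bv$ and $\bs$. There are three kinds of terms.

\emph{The terms with $0<a<j$.} The element $\Omega_S$ depends only on $\bs$ and on the sets $I_b$ with $b\in S$. Exchanging $v_a$ and $v_{a+1}$ changes only $I_a$, and it reverses $\sgn(\bv)$. So these terms cancel in pairs.

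\emph{The terms with $a=0$.} If $c=1$ then $\Omega_{\{1,\ldots,j\}}=0$. Otherwise $\bs^{01}=(s,\ldots,s)$ for a single face $s\in X(x,\ord m\setminus v_1)$. Then $\Omega_{\{1,\ldots,j\}}=\Omega(\bv',\bs^{1j})$, computed for the simplex $\partial s$ and its sequence of vertices $\bv'=(v_2,\ldots,v_j)$. Moreover $\sgn(\bv)=(-1)^{v_1-1}\sgn(\bv')$. By unique factorization $v_1$, $s$, $\bv'$ and $\bs^{1j}$ run over all possible choices exactly once. So these terms add up to $\Phi_{j-1}(dx)$.

\emph{The terms with $a=j$.} Here $\Omega_{\{0,\ldots,j-1\}}=\Omega(\bv'',\bs^{0,j-1})$ with $\bv''=(v_1,\ldots,v_{j-1})$. If $v_j$ is the $i$-th element of $I_{j-1}$ then $\sgn(\bv)=(-1)^{i-1}\sgn(\bv'')$. For fixed $\bv''$ and $\bs^{0,j-1}$, the tuple $\bs^{j-1,j}$ runs over all codimension one faces of $\partial\bs^{0,j-1}$ in $X^p$. So these terms add up to $(-1)^jd''\Phi_{j-1}(x)$, where $d''(A\otimes\by)=A\otimes d\by$.

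Altogether
$$(d\otimes\id)\Phi_j(x)+(-1)^{j-1}d''\Phi_{j-1}(x)=\Phi_{j-1}(dx).$$
The left side is the component of $d\Phi(x)$ with words of length $j-1$. Hence $d\Phi=\Phi d$.\qed

\subsection{Proof of Lemma \ref{lem:cocycle}.}
\label{proof:cocycle}
Let $K=(T(G)/\F_p\cdot1)\otimes C_*(X^p)$. Since $G$ acts freely on non-empty words, $K$ is a bounded below complex of free $\F_p[G]$-modules. By Lemma \ref{lem:psi}, $\psi$ is an equivariant chain map on $K$. The cocycle $u^{\otimes p}$ is invariant, because rotating $p$ factors of degree $q$ has sign $(-1)^{q(p-1)}$, which is $1$ in $\F_p$. So $u^{\otimes p}\psi$ is a cocycle on the complex of coinvariants $K_G$.

Let $W\to\F_p$ be a free $\F_p[G]$-resolution. If $u$ and $u'$ are cohomologous, then $u^{\otimes p}$ and $u'^{\otimes p}$ are equivariantly cohomologous on $W\otimes C_*(X)^{\otimes p}$ \cite[Ch.~VII, \S2]{SE}. As $K$ is free and bounded below, $\psi$ lifts through the surjective quasi-isomorphism $W\otimes C_*(X)^{\otimes p}\to C_*(X)^{\otimes p}$. Hence the class of $u^{\otimes p}\psi$ in $H^*(K_G)$ depends only on the class of $u$.

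It remains to show that $x\mapsto w_r\cdot\Phi(x)$ is, up to sign, a chain map $C_*(X)\to K_G$. For $p=2$ the element $dw_r$ is the sum of the two alternating words of length $r$. For odd $p$ we have $dz=0$, so $dw_r=(z^h/h!)^r$. In both cases $dw_r$ is invariant and has positive degree, so $dw_r=\sum_gg\cdot y$ for some $y\in T(G)$. By Proposition \ref{prop:diagonal},
$$
d\big(w_r\cdot\Phi(x)\big)=\sum_{g\in G}g\cdot\big(y\cdot\Phi(x)\big)-w_r\cdot\Phi(dx).
$$
In $K_G$ the sum over $G$ consists of $p$ equal terms, so it vanishes.\qed

\subsection{Proof of Lemma \ref{lem:susp}.}
\label{proof:susp}
We first show that
\begin{equation}
\label{eq:eps}
\varepsilon\rho_{r+1}=\rho_r\qquad\textrm{for all }r\in\mathbb{Z}.
\end{equation}
This is clear if $r<0$ or $p=2$. For odd $p$ it suffices to see that $\varepsilon(z^hA)=h!\,A$ for every non-empty word $A$. Let $g$ be the first letter of $A$. A word of $z^h$ contributes only if its $h$ pairs of consecutive residues partition $G\setminus g$. The only such partition is $(g+1,g+2),\ldots,(g+p-2,g+p-1)$, and its pairs can be listed in $h!$ orders. Each resulting permutation of $G$ is even, since both rotations and permutations of pairs are even. This proves (\ref{eq:eps}).

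Next let $A=e_{g_1}\cdots e_{g_\ell}$ and $\by\in X^p(m)$. We claim that
\begin{equation}
\label{eq:psisusp}
(\sigma u)^{\otimes p}\psi(A\otimes\sigma\by)=(-1)^{1+(\ell-p)+q\binom p2}\;u^{\otimes p}\psi(\varepsilon A\otimes\by).
\end{equation}
If $m=0$ then both sides vanish, since $q\geq1$. Let $m\geq1$. Every face of a simplex of $\sigma X$ contains the first vertex. So a staircase $\gamma$ contributes to the left side only if it gives this vertex to every factor exactly once. This means that $(g_1,\ldots,g_p)$ is a permutation of $G$ and that $\gamma$ begins
$$(1,1),\ (2,1),\ \ldots,\ (p,1),\ (p,2).$$
From $(p,2)$ onwards it is an arbitrary staircase $\gamma'$ for $e_{g_p}\cdots e_{g_\ell}$ and the vertices of $\by$. Four signs arise in comparing the terms of $\gamma$ and $\gamma'$.
\begin{itemize}
\item The factor $(-1)^\beta$ in the definition of $\star$ contributes $-1$.
\item We have $|\gamma|=|\gamma'|+\ell-p$.
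\item Sorting the first $p$ letters contributes $\sgn(g_1,\ldots,g_p)$, which is the sign in $\varepsilon A$.
\item In a non-zero term $\gamma'$ gives $q$ vertices to each factor. Moving each letter $e_{(g,1)}$ to the front of the block of the factor $g$ contributes $(-1)^{q\binom p2}$.
\end{itemize}
This proves (\ref{eq:psisusp}).

Finally, a sequence $\bv$ which contains the first vertex of $\sigma x$ contributes nothing to $\Phi(\sigma x)$. The other sequences of length $j$ are shifts of the sequences for $x$. They have the same tuples $\bs$ and the same $\Omega(\bv,\bs)$, and $\sgn(\bv)$ is multiplied by $(-1)^j$. Apply (\ref{eq:psisusp}) to the words of $\rho_{r+1}\Omega(\bv,\bs)$, which have length $\ell=(r+1)(p-1)+1+j$, and use (\ref{eq:eps}). For $p=2$ this finishes the proof. For odd $p$ we have $\ell-p\equiv j$ and $\binom p2\equiv h$ modulo $2$. So the total sign is $(-1)^j(-1)^{1+j+qh}=(-1)^{1+qh}$.\qed

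\subsection{Proof of Proposition \ref{prop:resolution}.}
\label{proof:resolution}
For a functor $V$ from $\cI^\op$ to spaces or to $\cM$, and $m\geq1$, let
$$M_mV=\lim_{I\subsetneq\ord m}V(|I|)$$
be its matching object. We use the following standard fact about hypercovers.

\begin{lemma}
\label{lem:hyper}
Let $V$ be a functor from $\cI^\op$ to spaces such that $V(m)\to M_mV$ is surjective on $\pi_0$ for all $m\geq1$. Then $\colim_{m\geq1}V(m)\to V(0)$ is an equivalence.
\end{lemma}
\begin{proof}
Represent $V$ by a Reedy fibrant diagram of simplicial sets. Its matching maps are Kan fibrations which are surjective on $\pi_0$, so they are surjective in each simplicial dimension $n$. Fix $n$ and an element of $V(0)_n$. The elements of the sets $V(m)_n$, $m\geq1$, lying over it form a non-empty semi-simplicial set in which every boundary of a simplex can be filled. The inclusion of a finite subcomplex therefore extends over its cone, one simplex at a time, and so this semi-simplicial set is contractible. Thus $\colim_{m\geq1}V(m)_n\to V(0)_n$ is an equivalence for every $n$. Now take the colimit over $n$.
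\end{proof}

By adjunction, $f$ extends the diagram $\M[X(m)]$, $m\geq1$, to a functor $U:\cI^\op\to\cM$ with $U(0)=\Omega^\infty E$. We construct a functor $V$ and a map $U\to V$ by induction on $m$, starting with $V(0)=U(0)$. Every non-identity morphism of $\cI^\op$ lowers $m$. So extending $V$ and the map to level $m$ amounts to factoring the composite
$$U(m)\to M_mU\to M_mV$$
through an object $V(m)$ of $\cM$ \cite[\S A.2.9]{Lur}. Put
$$Z(m)=X(m)\sqcup\pi_0(M_mV),\qquad V(m)=\M[Z(m)].$$
Then $V(m)$ is the coproduct of $U(m)$ and $\M[\pi_0(M_mV)]$. Map it to $M_mV$ by the given map on the first summand, and by choosing a point in each component on the second. This map is surjective on $\pi_0$.

For $m\geq1$ the objects $V(m)$ lie in the full subcategory $\cB$, so they define a reduced Burnside complex $Z$. The components of $U\to V$ are induced by the inclusions $X(m)\subseteq Z(m)$. Its naturality isomorphisms are therefore bijections $X(x,I)\cong Z(x,I)$ compatible with values and composition. In other words $X$ embeds in $Z$.

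Limits in $\cM$ are computed on underlying spaces. Hence Lemma \ref{lem:hyper} applies to the underlying diagram of spaces of $V$, and also to each of its finite cartesian powers. These powers are the values of $V$ as a diagram of $\Gamma$-spaces. So $V(0)$ is the colimit of the $V(m)$, $m\geq1$, among all $\Gamma$-spaces, and therefore also in the full subcategory $\cM$. Group completion preserves colimits and takes $\Omega^\infty E$ to $E$. This gives an equivalence $\|Z\|\to E$, which restricts to $f$ by construction.\qed

%========================================================================
\end{document}
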